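\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,mathtools,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\F}{\mathbb F}
\newcommand*{\T}{\mathbb T}
\newcommand*{\kk}{\Bbbk}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\K}{\textup{K}}
\newcommand*{\KU}{\textup{KU}}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\op}{\textup{op}}
\newcommand*{\Abel}{\mathfrak A}
\newcommand*{\Tri}{\mathfrak T}
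\newcommand*{\Ideal}{\mathfrak I}
\newcommand*{\Boot}{\mathcal B}
\newcommand*{\Lift}{\mathcal D}
\newcommand*{\Even}{\mathcal E}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\THH}{THH}

\begin{document}

\title[The range of classification by chain complexes]{How far chain complexes classify up to equivariant KK-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We extend the classification of Bentmann and Meyer from projective resolutions of length two to length three, for even stable \(\infty\)-categories. If the primes below~\(p\) are inverted, we show that \(\Z/2\)-graded chain complexes classify \(\Cst\)-algebras in the bootstrap class over a finite space up to cohomological dimension \(2p-2\), and up to \(2p-1\) for finitely generated \(\K\)-theory. Both bounds are optimal. The positive results also cover actions of connected compact Lie groups with torsion-free fundamental group. As a by-product, the homotopy \(2\)-category of \(\KU\)-modules is not equivalent to its algebraic analogue, although the two agree on compact objects.
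\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

To classify non-simple \(\Cst\)-algebras or group actions, one needs an algebraic criterion for equivalence in an equivariant Kasparov category. Which criterion is available depends on the length of the projective resolutions of the \(\K\)-theoretic invariant~\(A\). For length one, there is a Universal Coefficient Theorem. For length two, Bentmann and Meyer~\cite{BM} add an obstruction class \(\delta\in\Ext^2(A,A[-1])\), following Bousfield~\cite{Bousfield} and Wolbert~\cite{Wolbert}. This settles circle actions and \(\Cst\)-algebras over unique path spaces. Meyer~\cite{Meyer} computes these obstruction classes, and Hashimoto~\cite{Hashimoto} transports classification problems between certain finite spaces. This article is about longer resolutions.

In dimension two, the pair \((A,\delta)\) encodes a \(\Z/2\)-graded chain complex with homology~\(A\) up to quasi-isomorphism. So the theorem in~\cite{BM} says that \emph{complexes classify}: objects of the bootstrap class correspond to complexes with countable homology, and a map between the invariants lifts to Kasparov theory exactly when it lifts to the derived category. This statement makes sense in every dimension. We determine how far it is true.

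Let~\(\Boot\) be the bootstrap class in \(\KK(X)\) for a finite \(T_0\)-space~\(X\), or in \(\KK^G\) for a connected compact Lie group~\(G\) with torsion-free fundamental group. Let \(d-1\) be the Hochschild dimension of the incidence algebra of~\(X\) or the rank of~\(G\), respectively. Then all invariants have projective resolutions of length at most~\(d\). Fix a subring \(\kk\subsetneq\Q\), let~\(p\) be the least prime not invertible in~\(\kk\), and consider the objects of~\(\Boot\) whose invariant is a \(\kk\)-module. For \(\kk=\Z\), these are all objects and \(p=2\). We prove in Theorems \ref{the:KK} and~\ref{the:sharp}:
\begin{enumerate}
\item if \(d\le 2p-2\), then complexes classify;
\item if \(d\le 2p-1\), then complexes classify the objects with finitely generated invariant;
\item if \(d\le 2p-1\), then all objects are classified by complexes, once a correction term is added to the equation for a chain map;
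\item for every~\(\kk\), there are finite spaces for which (1) fails with \(d=2p-1\) and for which (2) fails with \(d=2p\).
\end{enumerate}
If~\(d\) is strictly below the bound in (1) or~(2), we even get an equivalence of categories.

For \(\kk=\Z\), statement~(1) is the result of~\cite{BM}. Statements (2) and~(3) add all groups of rank two and all spaces with \(d=3\), which includes every space with at most five points. Statement~(3) for \(\kk=\Z\) is a case of a general theorem on even stable \(\infty\)-categories of dimension three (Theorem~\ref{the:twisted}). By~(4), the correction term cannot be omitted. The reason for~(2) is a computation of topological Hochschild homology, which makes the correction vanish on finitely generated Abelian groups.

The closest work in homotopy theory is the proof of Franke's conjecture by Patchkoria and Pstr\k{a}gowski~\cite{PP}. If the homotopy groups of a ring spectrum are concentrated in degrees divisible by~\(N\) and have global dimension~\(d\), they show that the homotopy \(k\)-category of its modules is algebraic for \(1\le k\le N-d\). For the Adams summand at~\(p\), this is the analogue of the range in~(1). For~\(\KU\), however, \(N=2\), whichever primes are inverted. Patchkoria~\cite{Patchkoria} obtains a triangulated equivalence for~\(\KU_{(p)}\) at odd primes. The comparison of homotopy \(2\)-categories for~\(\KU\) is left open in \cite[Example~8.11]{PP}. Theorem~\ref{the:hk} decides it, and gives the optimal~\(k\) for every~\(\kk\).

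Our results have some limits. Unlike~\cite{BM}, the general theory needs an \(\infty\)-categorical enhancement; we construct one in the applications. The correction term is defined as an obstruction class and not by a closed formula. The counterexamples come from a compactness argument and are not explicit. We do not know whether the bounds are also optimal for Lie groups, and we do not claim that our equivalences are triangulated.

\subsection{Outline}
Section~\ref{sec:general} contains the general classification theorem. Section~\ref{sec:diagrams} specialises it to diagrams of \(\K\)-theory modules and removes the correction term for finitely generated invariants. Section~\ref{sec:KK} translates this to Kasparov theory. Section~\ref{sec:sharp} constructs the counterexamples.

\section{Lifting three-dimensional objects}
\label{sec:general}

We use the language of \cite{HTT,HA}. A \emph{ring} is an associative ring spectrum with a set~\(O\) of objects, that is, an algebra in the monoidal \(\infty\)-category of \(O\times O\)-matrices of spectra. So a discrete ring is a small preadditive category. Modules are right modules and tensor products are derived. We write \(\hom\) for mapping spectra and \([-,-]\) for \(\pi_0\hom\). The homotopy \(k\)-category \(h_k\mathcal C\) is obtained from~\(\mathcal C\) by killing the homotopy groups of all mapping spaces in degrees at least~\(k\).

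\subsection{Modules over connective rings}

The two lemmas here are a simple form of Goerss--Hopkins obstruction theory and of Milnor patching; compare \cite{PP,PV}. Let~\(R\) be a discrete ring whose Abelian category~\(\Abel\) of modules has cohomological dimension at most \(d<\infty\). A \emph{thickening} of~\(R\) is a connective ring~\(\Lambda\) with \(\pi_0\Lambda=R\). Maps of thickenings induce the identity on~\(R\). Let \(\Lift(\Lambda)\) be the \(\infty\)-category of connective \(\Lambda\)-modules~\(N\) whose reduction \(N\otimes_\Lambda R\) is discrete, and hence equal to~\(\pi_0N\). Thus \(\Lift(R)=\Abel\).

\begin{lemma}
  \label{lem:thickening}
  \begin{enumerate}
  \item The functor \(\pi_0\colon\Lift(\Lambda)\to\Abel\) reflects equivalences. If \(N\in\Lift(\Lambda)\) and \(\pi_0N\) has projective dimension at most~\(j\), then \(\hom(N,Y)\) is \((s-j)\)-connective for each \(s\)-connective module~\(Y\).
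  \item Let \(\Lambda\to\Lambda'\) be a map of thickenings with \(r\)-connective fibre. Base change \(\Lift(\Lambda)\to\Lift(\Lambda')\) is essentially surjective if \(d\le r+1\), full on homotopy categories if \(d\le r\), and an equivalence on~\(h_k\) if \(d+k\le r\).
  \item If \(\Lambda=\Lambda_1\times_R\Lambda_2\) for thickenings \(\Lambda_1,\Lambda_2\), then \(\Lift(\Lambda)\simeq\Lift(\Lambda_1)\times_\Abel\Lift(\Lambda_2)\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  A connective module with zero reduction vanishes, as its lowest homotopy group shows. Hence~\(\pi_0\) reflects equivalences. A projective \(R\)-module~\(P\) lifts to a retract~\(\hat P\) of a free \(\Lambda\)-module, and \([\hat P,Y]=\Hom(P,\pi_0Y)\). So a surjection \(P\to\pi_0N\) gives a cofibre sequence
  \begin{equation}
    \label{eq:syzygy}
    N_1\to\hat P\to N
  \end{equation}
  where \(N_1\in\Lift(\Lambda)\) lifts the kernel. If \(\pi_0N\) is projective, we may arrange \(N_1=0\). Otherwise, \(\pi_0N_1\) has smaller projective dimension. Induction gives~(1).

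  In~(2), the fibre of \(\hom(N,N')\to\hom(N,N'\otimes_\Lambda\Lambda')\) is \((r-j)\)-connective by~(1). This gives the claims about morphisms. To lift an object of \(\Lift(\Lambda')\) of projective dimension at most \(r+1\), form~\eqref{eq:syzygy} over~\(\Lambda'\). Lift~\(N_1\) by induction. The map \(N_1\to\hat P\) lifts because \(\pi_0N_1\) has projective dimension at most~\(r\). Now take the cofibre.

  In~(3), the comparison functor is fully faithful because~\(N'\) is the pullback of \(N'\otimes_\Lambda\Lambda_1\) and \(N'\otimes_\Lambda\Lambda_2\) over \(N'\otimes_\Lambda R\). Given an object of the fibre product, form~\eqref{eq:syzygy} in both components with the same surjection from~\(P\). The two fibres come from \(\Lift(\Lambda)\) by induction, and their maps to~\(\hat P\) do by full faithfulness. Take the cofibre again.
\end{proof}

From now on, let~\(\Tri\) be a presentable stable \(\infty\)-category with a set~\(O\) of compact generators, equipped with a permutation \(Q\mapsto Q[1]\) that realises the suspension. Define a ring~\(W\) and a homological functor \(F\colon\Tri\to\Abel\) by
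\[
W(Q,Q')\defeq\tau_{\ge0}\hom(Q,Q'),\qquad R\defeq\pi_0W,\qquad F(X)(Q)\defeq[Q,X].
\]
We keep the assumption that~\(\Abel\) has dimension at most~\(d\). Let~\(\Ideal\) be the kernel of~\(F\) on morphisms. The \(R\)-bimodule \(V\defeq\pi_1W\) is invertible, \(\pi_*W\) is its tensor algebra, and \(A\otimes_RV^{\otimes j}=A[-j]\).

\begin{lemma}
  \label{lem:nu}
  The formula \(\nu X(Q)\defeq\tau_{\ge0}\hom(Q,X)\) defines an equivalence \(\nu\colon\Tri\to\Lift(W)\) with \(\pi_0\nu=F\).
\end{lemma}

\begin{proof}
  The functor~\(\nu\) preserves direct sums and sends the generators to the free modules of rank one. It preserves a cofibre sequence \(X_1\to X_0\to X\) if \(F(X_0)\to F(X)\) is surjective. If \(F(X)\) is projective, then~\(X\) is a retract of a sum of generators. So \(\nu X\in\Lift(W)\), and \(\Map(X,Y)\simeq\Map(\nu X,\nu Y)\) by the Yoneda Lemma. Induction on the projective dimension extends both facts to all~\(X\). Essential surjectivity follows by induction along~\eqref{eq:syzygy}.
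\end{proof}

View the graded category \(\pi_*\hom(Q,Q')\) as a dg category with zero differential, and let~\(\Tri^0\) be its derived \(\infty\)-category. This is the algebraic analogue of~\(\Tri\). It has the same~\(\Abel\), and Lemma~\ref{lem:nu} identifies it with \(\Lift(W^0)\), where \(W^0\defeq\pi_*W\) with zero differential. We abbreviate \(W_m\defeq\tau_{\le m}W\) and \(W^0_m\defeq\tau_{\le m}W^0\).

\subsection{Parity assumptions}

Call~\(\Tri\) \emph{even} if \(O=O_+\sqcup O_-\), the suspension exchanges the two parts, and \([Q,Q']=0\) whenever \(Q\) and~\(Q'\) have opposite parity. Then~\(\Abel\) is even in the sense of~\cite{BM}.

\begin{definition}
  Let \(m\ge2\). An \emph{\(m\)-frame} for~\(\Tri\) consists of
  \begin{itemize}
  \item a thickening~\(B\) of~\(R\) with homotopy only in degrees \(0\) and~\(m\), and a map of thickenings \(B\to W_m\) that is bijective on~\(\pi_m\);
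  \item a connective \(B\)-bimodule~\(U\) with \(\pi_jU=0\) for \(0<j<m\), and a bimodule map \(\Sigma U\to W_m\) that is bijective on~\(\pi_1\).
  \end{itemize}
\end{definition}

\begin{example}
  \label{exa:even}
  Every even~\(\Tri\) has a \(2\)-frame. Let~\(B\) consist of the entries \(W_2(Q,Q')\) with \(Q,Q'\) of the same parity, and let~\(\Sigma U\) consist of the remaining entries.
\end{example}

The rings \(W_m\) and~\(W_m^0\) are usually not equivalent. They become so after a fibre product with~\(B\).

\begin{proposition}
  \label{pro:common}
  Given an \(m\)-frame, there is a thickening~\(\Lambda\) with maps to \(W_m\), \(W_m^0\) and~\(B\) such that
  \[
  W_m\times_RB\simeq\Lambda\simeq W_m^0\times_RB.
  \]
  The maps to \(W_m\) and~\(W_m^0\) are equivalences below degree~\(m\). We have \(\pi_m\Lambda=V^{\otimes m}\oplus V^{\otimes m}\), and the three maps send \((a,b)\) to \(a+b\), \(b\) and~\(a\), respectively.
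\end{proposition}

\begin{proof}
  Let~\(\Lambda\) be the \(m\)-truncation of the tensor algebra \(\bigoplus_{j\ge0}(\Sigma U)^{\otimes_Bj}\). Its universal property gives the three maps. The first comes from the frame. The second comes from \(B\to R\) and \(\Sigma U\to\Sigma V\to W^0_m\). The third is the augmentation.

  The maps \(B\to R\) and \(U\to V\) have \(m\)-connective fibres. By the bar construction, so has \(U^{\otimes_Bj}\to V^{\otimes_Rj}\). Hence \(\pi_j\Lambda=V^{\otimes j}\) for \(j<m\) and \(\pi_m\Lambda=\pi_mB\oplus V^{\otimes m}\). Identify \(\pi_mB\) with \(\pi_mW=V^{\otimes m}\). Then the maps on homotopy groups are as stated. They show that both squares over~\(R\) are pullbacks.
\end{proof}

\subsection{The classification theorem}

A \emph{resolved complex}~\(C\) over \(A\in\Abel\) is a projective resolution \((P_*,\partial_1)\) of~\(A\) of length at most~\(d\), together with maps \(\partial_r\colon P_i\to P_{i-r}[1-r]\) for \(r\ge2\) such that \(\partial\defeq\sum_{r\ge1}\partial_r\) has square zero. Equivalently, \(\partial\) is a differential on the \(W^0\)-module \(\bigoplus_i P_i\otimes_RW^0\), with~\(P_i\) placed in degree~\(i\). This dg module is a finite iterated cone of projective ones. So it is cofibrant, and it lies in \(\Lift(W^0)\). By induction along~\eqref{eq:syzygy}, each object of \(\Lift(W^0)\simeq\Tri^0\) arises in this way.

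\begin{definition}
  \label{def:admissible}
  Assume \(d\le m+1\). Let \(C,C'\) be resolved complexes over \(A,A'\), and let \(\gamma\in\Ext^{m+1}(A,A'[-m])\). A map \(f\colon A\to A'\) is \emph{\(\gamma\)-admissible} if there is \(\varphi=\varphi_0+\dots+\varphi_{m-1}\), with \(\varphi_j\colon P_i\to P'_{i-j}[-j]\) and~\(\varphi_0\) a chain map over~\(f\), such that all components of \(\partial'\varphi-\varphi\partial\) vanish except the one \(P_{m+1}\to P_0'[-m]\), and this one represents~\(\gamma\).
\end{definition}

\begin{example}
  For \(m=2\), the conditions are
  \[
  \partial_2'\varphi_0-\varphi_0\partial_2=\varphi_1\partial_1-\partial_1'\varphi_1,\qquad
  [\partial_3'\varphi_0-\varphi_0\partial_3+\partial_2'\varphi_1-\varphi_1\partial_2]=\gamma.
  \]
  If \(d=2\), the second is empty. The first is solvable if and only if \(\delta'f=f\delta\) for the classes \(\delta=[\partial_2]\) and \(\delta'=[\partial_2']\) in~\(\Ext^2\). This is the condition in~\cite{BM}.
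\end{example}

Assume that~\(\Tri\) has an \(m\)-frame and \(d\le m+1\). By Lemma~\ref{lem:thickening}, we may choose a lifting \(\sigma(A)\in\Lift(B)\) of each \(A\in\Abel\). There is a fibre sequence \(\Sigma^mA'[-m]\to\sigma(A')\to A'\) of \(B\)-modules. So the obstruction to lifting \(f\colon A\to A'\) to a map \(\sigma(A)\to\sigma(A')\) lies in \(\Ext^{m+1}(A,A'[-m])\). Let \(c(f)\) be its negative. This \emph{correction term} depends on~\(f\) and the chosen liftings, but not on any complexes.

\begin{theorem}
  \label{the:twisted}
  Let~\(\Tri\) be even, \(d\le3\) and \(m=2\); more generally, let~\(\Tri\) have an \(m\)-frame and \(d\le m+1\). To each resolved complex~\(C\) over~\(A\) one may attach \(\hat C\in\Tri\) with \(F(\hat C)=A\), so that:
  \begin{enumerate}
  \item every object of~\(\Tri\) is equivalent to some~\(\hat C\);
  \item a map \(f\colon A\to A'\) lifts to \(\hat C\to\hat C'\) if and only if it is \(c(f)\)-admissible, and then each lift is invertible if~\(f\) is;
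  \item \(f\) lifts to a map \(C\to C'\) in~\(\Tri^0\) if and only if it is \(0\)-admissible.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemmas \ref{lem:thickening} and~\ref{lem:nu}, the functors \(\Tri\to\Lift(W_m)\) and \(\Tri^0\to\Lift(W_m^0)\) are essentially surjective, full on homotopy categories, and reflect equivalences. Proposition~\ref{pro:common} and Lemma~\ref{lem:thickening}.(3) give equivalences over~\(\Lift(B)\),
  \begin{equation}
    \label{eq:patch}
    \Lift(W_m)\times_\Abel\Lift(B)\simeq\Lift(\Lambda)\simeq\Lift(W^0_m)\times_\Abel\Lift(B).
  \end{equation}
  Let \(N_C\in\Lift(\Lambda)\) correspond to \((C\otimes_{W^0}W^0_m,\sigma(A))\) on the right. Let \(\hat C\in\Tri\) lift \(N_C\otimes_\Lambda W_m\). Given \(X\in\Tri\), the pair \((\nu X\otimes_WW_m,\sigma(FX))\) on the left corresponds to~\(N_C\) for some~\(C\). Then \(X\simeq\hat C\), which proves~(1).

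  Let \(N=N_C\) and \(N'=N_{C'}\). The rings \(\Lambda\), \(W\) and~\(W^0\) have the same truncation \(\bar\Lambda\defeq\tau_{\le m-1}\Lambda\). Let \(\bar f\colon N\to N'\otimes_\Lambda\bar\Lambda\) be a map over~\(f\). The fibre sequence \(\Sigma^m\pi_m\Lambda\to\Lambda\to\bar\Lambda\) gives an obstruction to lifting~\(\bar f\) to~\(N'\), namely,
  \[
  (o_1,o_2)\in\Ext^{m+1}(A,A'\otimes_R\pi_m\Lambda)=\Ext^{m+1}(A,A'[-m])^2.
  \]
  This obstruction is natural in the ring. By Proposition~\ref{pro:common}, the obstructions over \(W_m\), \(W^0_m\) and~\(B\) are \(o_1+o_2\), \(o_2\) and~\(o_1\), respectively. Thus \(o_1=-c(f)\). So~\(f\) lifts to~\(\Tri\) if and only if some~\(\bar f\) has \(o_2=c(f)\), and it lifts to~\(\Tri^0\) if and only if some~\(\bar f\) has \(o_2=0\).

  It remains to compute~\(o_2\). Since~\(C\) is cofibrant, \(\bar f\) is represented by a dg map \(C\to C'\otimes_{W^0}\tau_{\le m-1}W^0\). Such a map is a family~\(\varphi\) as in Definition~\ref{def:admissible} for which \(\partial'\varphi-\varphi\partial\) has only the component \(P_{m+1}\to P_0'[-m]\). The connecting homomorphism that defines~\(o_2\) sends~\(\varphi\) to the class of this component. This proves (2) and~(3).
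\end{proof}

For a full subcategory \(\Abel'\subseteq\Abel\), let \(\Tri_{\Abel'}\) consist of the objects~\(X\) with \(F(X)\in\Abel'\). We say that \emph{complexes classify over~\(\Abel'\)} if there is an equivalence
\[
h_1\Tri_{\Abel'}/\Ideal\simeq h_1\Tri^0_{\Abel'}/\Ideal
\]
that commutes with the functors to~\(\Abel'\). Since~\(F\) reflects equivalences, this gives a bijection on isomorphism classes.

\begin{corollary}
  \label{cor:untwisted}
  Let~\(\Tri\) have an \(m\)-frame.
  \begin{enumerate}
  \item Let \(d\le m+1\). If the liftings \(\sigma(A)\) can be chosen so that all maps in~\(\Abel'\) lift, then complexes classify over~\(\Abel'\). This holds for \(\Abel'=\Abel\) if \(d\le m\).
  \item Let \(k\ge1\) and \(d+k\le m+1\). If \(h_k\Lift(B)\to\Abel\) has a section over~\(\Abel'\), then \(h_k\Tri_{\Abel'}\simeq h_k\Tri^0_{\Abel'}\), compatibly with~\(F\). This holds for \(\Abel'=\Abel\) if \(d+k\le m\).
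  \end{enumerate}
\end{corollary}

\begin{proof}
  In~(1), \(c\) vanishes on~\(\Abel'\) and Theorem~\ref{the:twisted} applies. In~(2), we have \(h_k\Tri\simeq h_k\Lift(W_m)\) and \(h_k\Tri^0\simeq h_k\Lift(W^0_m)\) by Lemma~\ref{lem:thickening}. Since~\(\Abel\) is an ordinary category, \(h_k\) preserves the fibre products in~\eqref{eq:patch}. Now pull back along the section. The last sentence in each part follows from Lemma~\ref{lem:thickening}.(2) for \(B\to R\).
\end{proof}

\section{Diagrams of K-theory modules}
\label{sec:diagrams}

For the rest of the article, \(\kk\subsetneq\Q\) is a subring, \(p\) is the least prime not invertible in~\(\kk\), and
\[
m\defeq2p-2,\qquad K\defeq\KU\otimes\kk.
\]

Let~\(I\) be a small category and \(D\colon I^\op\times I\to\textup{Ab}\) a bimodule. The Hochschild--Mitchell cohomology \(H^*(I;D)\) is computed by cochains that assign an element of \(D(x_0,x_s)\) to each non-degenerate simplex \(x_0\to\dots\to x_s\) of the nerve~\cite{Mitchell}. We say that~\(I\) has \emph{dimension at most~\(n\)} if \(H^s(I;D)=0\) for all \(s>n\) and all~\(D\). Then the category of \(\kk[I]\)-modules, that is, of functors \(I\to\Mod_\kk\), has cohomological dimension at most \(d\defeq n+1\). This follows from the spectral sequence \(H^s(I;\Ext^t_\kk(A,A'))\Rightarrow\Ext^{s+t}(A,A')\).

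We shall use the obstruction theory of Dwyer, Kan and Smith~\cite{DKS} in the following form. Let~\(\mathcal C\) be an additive \(\infty\)-category, \(M\colon I\to h_1\mathcal C\) a functor and \(r\ge2\). A lift of~\(M\) to~\(\mathcal C\) over the \(r\)-skeleton of the nerve has an obstruction cocycle of degree \(r+1\) with values in \(\pi_{r-1}\Map(M,M)\). Its value on a simplex is the obstruction to extending from the boundary, and is natural for transformations defined on this boundary. If the cocycle is a coboundary, the lift extends over the \((r+1)\)-skeleton after a change on the \(r\)-simplices. Moreover, \(M\) lifts over the \((r+1)\)-skeleton if and only if it lifts to a functor \(I\to h_r\mathcal C\); see \cite[Proposition~2.3.4.12]{HTT}.

Let \(\Tri\defeq\Fun(I,\Mod_K)\), generated by the free diagrams \(K\otimes\Sigma^\infty_+I(x,-)\) and their suspensions. Bott periodicity lets us index these by \(\textup{Ob}(I)\times\Z/2\). Then~\(\Abel\) is the category of \(\Z/2\)-graded \(\kk[I]\)-modules and \(F=\pi_*\). The algebraic analogue~\(\Tri^0\) is the derived category of \(\Z/2\)-graded complexes of \(\kk[I]\)-modules.

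\begin{proposition}
  \label{pro:frame}
  The \(\infty\)-category \(\Fun(I,\Mod_K)\) has an \(m\)-frame. It satisfies \(\Lift(B)=\Fun(I,\Lift(B_\kk))^2\) for a ring~\(B_\kk\) with one object and \(\pi_0B_\kk\cong\pi_mB_\kk\cong\kk\).
\end{proposition}

\begin{proof}
  By Serre's theorem, the first \(q\)-torsion in the stable homotopy groups of spheres occurs in degree \(2q-3\). So the \(\kk\)-local sphere has \((m-2)\)-truncation~\(\kk\). Hence there is a map of \(E_\infty\)-rings \(\kk\to\tau_{[0,m-2]}K=\tau_{[0,m-1]}K\). Define the \(E_\infty\)-ring
  \[
  B_\kk\defeq\tau_{[0,m]}K\times_{\tau_{[0,m-1]}K}\kk.
  \]
  It has homotopy only in degrees \(0\) and~\(m\), where it agrees with~\(K\).

  First let~\(I\) be a point. Then~\(W_m\) is an algebra in \(2\times2\)-matrices of \(B_\kk\)-modules. Let~\(B\) be the unit matrix, and let~\(U\) have~\(B_\kk\) in both off-diagonal entries and zero elsewhere. Generators of the two off-diagonal groups in \(\pi_1W\) give a \(B_\kk\)-linear map \(\Sigma U\to W_m\). It is a \(B\)-bimodule map because~\(B\) is the monoidal unit. So we have an \(m\)-frame. For general~\(I\), tensor \(W\), \(B\) and~\(U\) with the ring \(\Sigma^\infty_+I^\op\). Its entries are sums of copies of the sphere spectrum, so this commutes with truncation.
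\end{proof}

\subsection{Finitely generated invariants}

The following result is what takes us one dimension further. The filtration in its proof is a heredity chain in the sense of~\cite{CPS}.

\begin{proposition}
  \label{pro:section}
  The functor \(h_m\Lift(B_\kk)\to\Mod_\kk\) has a section over the finitely generated \(\kk\)-modules.
\end{proposition}

\begin{proof}
  List the finite cyclic \(\kk\)-modules of prime power order as \(C_1,C_2,\dotsc\) by increasing order. Let~\(\Gamma\) be the discrete ring with objects \(\kk,C_1,C_2,\dotsc\) and entries \(\Hom(A,A')\). Lift each object~\(A\) to \(\tilde A\in\Lift(B_\kk)\), and let~\(\tilde\Gamma\) be the ring with entries \(\tau_{[0,m-1]}\hom(\tilde A,\tilde A')\). It suffices to split the ring map \(\tilde\Gamma\to\Gamma\), because we may then pass to finite direct sums.

  The fibre sequence
  \begin{equation}
    \label{eq:hom_B}
    \Sigma^m\RHom_\kk(A,A')\to\hom(\tilde A,\tilde A')\to\RHom_\kk(A,A')
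  \end{equation}
  shows that the only homotopy of~\(\tilde\Gamma\) besides~\(\Gamma\) is the bimodule \(E\defeq\Ext^1_\kk(-,-)\) in degree \(m-1\ge1\). So \(\tilde\Gamma\to\Gamma\) is a square-zero extension \cite[Corollary~7.4.1.28]{HA}. It is classified by a bimodule map from the fibre of the multiplication \(\Gamma\otimes\Gamma\to\Gamma\) to~\(\Sigma^mE\), and it splits if this map is null. There are no non-zero bimodule maps \(\Gamma\otimes\Gamma\to\Sigma^mE\). Hence the classifying map is detected in \(\THH^{m+1}(\Gamma;E)\).

  Let~\(tA\) be the torsion submodule of~\(A\) and let \({}^\vee\) denote the Pontryagin dual. There are natural isomorphisms
  \[
  \Ext^1_\kk(A,A')\cong(tA)^\vee\otimes A'\cong\Hom(A',tA)^\vee.
  \]
  So \(E=J^\vee\) for the ideal \(J\subseteq\Gamma\) of maps with finite image. Thus \(\THH^{m+1}(\Gamma;E)=\THH_{m+1}(\Gamma;J)^\vee\). As \(m+1\) is odd, it suffices to show that \(\THH_*(\Gamma;J)\) is concentrated in even degrees.

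  Let~\(J_r\) be the ideal of maps whose image is zero or isomorphic to one of \(C_1,\dots,C_r\). Then \(J=\bigcup_r J_r\) and \(J_0=0\). Let~\(C_r\) have order a power of the prime~\(q\), and put
  \[
  N_r\defeq(\Gamma/J_{r-1})(-,C_r),\qquad M_r\defeq(\Gamma/J_{r-1})(C_r,-).
  \]
  The group \(N_r(A)\) is~\(\F_q\), spanned by a surjection, if~\(A\) maps onto~\(C_r\), and is zero otherwise. The group \(M_r(A')\) is~\(\F_q\), spanned by an injection, if~\(C_r\) embeds into~\(A'\), and is zero otherwise. So composition is a bimodule isomorphism \(M_r\otimes_{\F_q}N_r\cong J_r/J_{r-1}\).

  We claim that \(N_r\otimes_\Gamma Y\simeq Y(C_r)\) for each left \(\Gamma\)-module~\(Y\) that vanishes on \(C_1,\dots,C_{r-1}\). Indeed, \(N_r\) is the quotient of the free module \(\Gamma(-,C_r)\) by \(J_{r-1}(-,C_r)\). The latter has a finite filtration whose quotients are sums of modules~\(N_s\) with \(s<r\). By induction, \(N_s\otimes_\Gamma Y\simeq Y(C_s)=0\), which proves the claim. In particular, \(N_r\otimes_\Gamma M_r\simeq\F_q\). Cyclic invariance now gives
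  \[
  \THH(\Gamma;J_r/J_{r-1})\simeq\THH(\F_q;N_r\otimes_\Gamma M_r)\simeq\THH(\F_q).
  \]
  By B\"okstedt's theorem (see~\cite{KN}), \(\THH_*(\F_q)\) is a polynomial ring on a class of degree two. Induction on~\(r\) and passage to the colimit finish the proof.
\end{proof}

\begin{theorem}
  \label{the:diagrams}
  Let~\(I\) be a finite poset of dimension at most~\(n\) or the monoid \(\N^a\times\Z^b\) with \(a+b=n\). Let \(\Tri=\Fun(I,\Mod_K)\), and let \(\Abel'\subseteq\Abel\) consist of the finitely generated modules. If \(n\le m\), then complexes classify over~\(\Abel'\). If \(n\le m-1\), then \(h_1\Tri_{\Abel'}\simeq h_1\Tri^0_{\Abel'}\).
\end{theorem}

\begin{proof}
  The monoid has dimension~\(n\) by the Koszul resolution. By Corollary~\ref{cor:untwisted}, only the cases \(n=m\) and \(n=m-1\) remain. In the first, we need liftings \(\sigma(A)\in\Lift(B)\) such that all maps lift. In the second, we need a functor \(\sigma\colon\Abel'\to h_1\Lift(B)\) that is a section. We may treat the two parities separately.

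  Let \(\mathcal C\subseteq\Lift(B_\kk)\) consist of the objects with finitely generated~\(\pi_0\). By~\eqref{eq:hom_B}, its mapping spaces are \(m\)-truncated, with \(\pi_m=\Hom\). The functor
  \[
  \Fun(I,\mathcal C)\to\Fun(I,h_m\mathcal C)
  \]
  is essentially surjective because \(H^{m+2}(I;-)=0\). Mapping spaces in functor categories are ends. So the obstruction to lifting a morphism lies in \(H^{m+1}(I;\Hom)\), and two lifts differ by a class in \(H^m(I;\Hom)\). Hence this functor is full on homotopy categories if \(n=m\), and an equivalence on them if \(n=m-1\). Together with Proposition~\ref{pro:section}, this provides~\(\sigma\) on the diagrams of finitely generated \(\kk\)-modules. For posets, we are done.

  In the monoid case, we extend~\(\sigma\) from finite modules to finitely generated ones. The ring \(\kk[I]\) is regular Noetherian of dimension \(d=n+1\), and its maximal ideals of height~\(d\) have finite residue fields. Now let~\(tA\) denote the largest finite submodule of~\(A\). Then \(A/tA\) has positive depth at each such ideal. By the Auslander--Buchsbaum formula, its projective dimension is at most \(n\le m\). Hence restriction is an isomorphism
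  \begin{equation}
    \label{eq:top_Ext}
    \Ext^d(A,A')\cong\Ext^d(tA,A').
  \end{equation}
  Lift \(A/tA\) to \(Y\in\Lift(B)\). The extension class \(A/tA\to\Sigma\,tA\) lifts to \(Y\to\Sigma\,\sigma(tA)\) by Lemma~\ref{lem:thickening}.(1), because the fibre of \(\Sigma\,\sigma(tA)\to\Sigma\,tA\) is \((m+1)\)-connective. Let \(\sigma(A)\) be the fibre of the lifted map. It lifts~\(A\) and comes with a map \(\iota_A\colon\sigma(tA)\to\sigma(A)\) that lifts the inclusion.

  Let \(f\colon A\to A'\), and let \(tf\colon tA\to tA'\) be its restriction. If \(n=m\), then \(f|_{tA}\) lifts to \(\sigma(tA)\to\sigma(A')\) because~\(tf\) lifts. So \(c(f)\) restricts to zero on~\(tA\), and \(c(f)=0\) by~\eqref{eq:top_Ext}. If \(n=m-1\), there is a natural exact sequence
  \[
  0\to\Ext^d(A,A')\to[\sigma(A),\sigma(A')]\to\Hom(A,A')\to0.
  \]
  By~\eqref{eq:top_Ext}, \(f\) has a unique lift \(\sigma(f)\) with \(\sigma(f)\iota_A=\iota_{A'}\sigma(tf)\). Uniqueness makes~\(\sigma\) a functor.
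\end{proof}

\section{Kasparov theory for Lie groups and finite spaces}
\label{sec:KK}

We consider two situations. In the first, \(X\) is a finite \(T_0\)-space and~\(I\) is the poset of the minimal open neighbourhoods~\(U_x\), ordered by inclusion. Every finite poset arises in this way. The bootstrap class \(\Boot\subseteq\KK(X)\) is the localising subcategory generated by the one-dimensional algebras~\(i_x\C\); see~\cite{MN}. The invariant of~\(A\) is the diagram \(U_x\mapsto\K_*(A(U_x))\).

In the second, \(G\) is a connected compact Lie group of rank~\(n\) with torsion-free fundamental group. There are representations \(V_1,\dots,V_n\), the last~\(b\) of them characters, that identify the representation ring with \(\Z[I]\) for \(I=\N^{n-b}\times\Z^b\); see~\cite{Steinberg}. The bootstrap class \(\Boot\subseteq\KK^G\) is generated by~\(\C\), and the invariant is~\(\K^G_*\).

Similar comparisons to the following one appear in \cite{Bentmann,DEKM}.

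\begin{proposition}
  \label{pro:bootstrap}
  In both situations, \(\Boot\) is equivalent to the full subcategory of \(h_1\Fun(I,\Mod_\KU)\) of diagrams with countable homotopy groups. The equivalence carries the invariant to~\(\pi_*\).
\end{proposition}

\begin{proof}
  There is a functor~\(\mathbf K\) from separable \(\Cst\)-algebras to \(\Mod_\KU\) that has \(\pi_*\mathbf K=\K_*\), is homotopy invariant and stable, and sends semi-split extensions to fibre sequences~\cite{BEL}. For a \(\Cst\)-algebra~\(A\) over~\(X\), let \(\Phi(A)\) be the diagram \(U_x\mapsto\mathbf K(A(U_x))\).

  In the group case, let \(H_i\defeq\bigoplus_{j\ge0}V_i^{\otimes j}\). The inclusion \(V_i\otimes H_i\subseteq H_i\) gives an equivariant endomorphism \(T\mapsto1\otimes T\) of the compact operators \(\mathbb K(H_i)\). These induce \(n\) commuting endomorphisms of \(\mathcal K\defeq\bigotimes_i\mathbb K(H_i)\). So
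  \[
  \Phi(A)\defeq\mathbf K\bigl((A\otimes\mathcal K)\rtimes G\bigr)
  \]
  carries an action of~\(\N^n\). The \(i\)th generator acts on \(\pi_*\Phi(A)=\K^G_*(A)\) as multiplication by~\([V_i]\). The characters act invertibly, so \(\Phi(A)\) is a diagram over~\(I\).

  In both cases, \(\Phi\) is a homotopy invariant, stable, split exact functor to \(h_1\Fun(I,\Mod_\KU)\). So it factors through the Kasparov category by the universal property of the latter \cite{MN,Thomsen}. It sends mapping cone sequences to fibre sequences, so it is triangulated. It preserves countable direct sums because \(\K\)-theory does.

  The generators of~\(\Boot\) represent the components of the invariant, and~\(\Phi\) sends them to the free diagrams. So \(\Phi\) is bijective on graded morphisms out of a generator. The objects with this property form a localising subcategory, and thus~\(\Phi\) is fully faithful on~\(\Boot\). A diagram with countable homotopy is built from countable sums of suspensions of free diagrams by finitely many cones and retracts, because \(\Z[I]\) has finite global dimension. Hence it lies in the image.
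\end{proof}

Let \(\Boot_\kk\subseteq\Boot\) consist of the objects whose invariant is a \(\kk\)-module. They correspond to diagrams of \(K\)-modules. Let \(\Boot^0_\kk\) be the derived category of \(\Z/2\)-graded complexes of \(\kk[I]\)-modules with countable homology.

\begin{theorem}
  \label{the:KK}
  In either situation, let~\(I\) have dimension at most~\(n\) and put \(d=n+1\).
  \begin{enumerate}
  \item If \(d\le2p-2\), then \(\Boot_\kk/\Ideal\simeq\Boot^0_\kk/\Ideal\). If \(d\le2p-3\), then \(\Boot_\kk\simeq\Boot_\kk^0\).
  \item For the full subcategories of objects with finitely generated invariant, the same conclusions hold if \(d\le2p-1\) and \(d\le2p-2\), respectively.
  \item If \(d\le2p-1\), then each object of~\(\Boot_\kk\) is equivalent to~\(\hat C\) for a resolved complex~\(C\) over a countable module, and each such~\(C\) occurs. An isomorphism~\(f\) of the invariants lifts to an equivariant \(\KK\)-equivalence \(\hat C\to\hat C'\) if and only if it is \(c(f)\)-admissible.
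  \end{enumerate}
  The equivalences in \textup{(1)} and~\textup{(2)} carry the invariant to homology.
\end{theorem}

\begin{proof}
  By Propositions \ref{pro:frame} and~\ref{pro:bootstrap}, the three parts follow from Corollary~\ref{cor:untwisted}, Theorem~\ref{the:diagrams} and Theorem~\ref{the:twisted}, respectively.
\end{proof}

\begin{example}
  Let \(\kk=\Z\) and let~\(G\) have rank two, such as \(\T^2\), \(\textup U(2)\), \(\textup{SU}(3)\), \(\textup{Sp}(2)\) or~\(G_2\). Objects of~\(\Boot\) with finitely generated \(\K^G_*\), up to \(\KK^G\)-equivalence, correspond bijectively to \(\Z/2\)-graded complexes over the representation ring with finitely generated homology, up to quasi-isomorphism. For \(G=\T\) or \(\textup{SU}(2)\), the two categories are equivalent, so that the complexes also determine the Kasparov groups and their products.
\end{example}

\begin{example}
  Filter the cochain complex of a finite poset by the end points \(x\le y\) of a chain. The subquotient for \(x<y\) is the reduced cochain complex of the open interval between \(x\) and~\(y\), shifted by two. So \(n\le1\) for unique path spaces, and \(n\le2\) if all components of all open intervals are contractible. The latter holds whenever~\(X\) has at most five points. For such spaces, (2) and~(3) apply with \(\kk=\Z\). For separable, nuclear, stable, \(\mathcal O_\infty\)-absorbing algebras with primitive ideal space~\(X\), Kirchberg's theorem (see~\cite{Gabe}) lifts the resulting \(\KK(X)\)-equivalences to \(^*\)-isomorphisms.
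\end{example}

\section{Optimality of the bounds}
\label{sec:sharp}

Let \(\Even\subseteq\Mod_K\) consist of the modules with \(\pi_1=0\). By the Universal Coefficient Theorem, \(\pi_0\) identifies \(h_1\Even\) with \(\Mod_\kk\), and \(\pi_j\) of a mapping space in~\(\Even\) is the \(\Hom\)-group for even~\(j\). We look for diagrams of \(\kk\)-modules that do not lift to~\(\Even\).

We need two facts from \cite[Section~6.3.7]{Kerodon}. Every simplicial set is an \(\infty\)-categorical localisation of the nerve of a poset. And the last vertex map from the subdivision of a simplicial set is a localisation, at the edges that it collapses. The Morava \(k\)-invariant in the next proof is also the source of the optimality examples in \cite[Section~8]{PP}.

\begin{lemma}
  \label{lem:finite}
  There are a finite poset~\(Z\) with a least element and a diagram~\(L\) of finitely generated free Abelian groups on~\(Z\) such that all structure maps are non-zero modulo~\(p\) and \(L/p\) does not lift to \(h_{m+1}\Even\).
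\end{lemma}

\begin{proof}
  Let~\(\mathcal L\) be the category of the groups~\(\Z^j\) for \(j\ge0\), and let \(T(Y)\defeq(Y\oplus\Z)/p\). Suppose that \(T\colon\mathcal L\to\Mod_\kk\) lifts to \(h_{m+1}\Even\). The truncation~\(\tau_{[0,m]}\) factors through \(h_{m+1}\Even\), so we get a functor from~\(\mathcal L\) to spectra. Let \(\Psi(Y)\) be the fibre of the map from its value at~\(Y\) to its value at~\(0\). Then \(\pi_j\Psi(Y)=Y/p\) naturally for even \(j\in[0,m]\), and the other homotopy groups vanish. So~\(\Psi\) is additive. This makes \(\Psi(\Z)\simeq\tau_{[0,m]}(K/p)\) a module over the Eilenberg--Mac\,Lane spectrum of~\(\Z\), and hence a sum of Eilenberg--Mac\,Lane spectra. But \(K/p\) has Morava \(\K\)-theory \(K(1)\) as a summand, and the \(k\)-invariant of \(\tau_{[0,m]}K(1)\) is the Milnor operation \(Q_1\neq0\). So~\(T\) does not lift.

  Choose a localisation \(\lambda\colon Z_\infty\to\mathcal L\) with a poset~\(Z_\infty\). A lift of \(T\lambda\) would invert the arrows that~\(\lambda\) inverts, and so descend to a lift of~\(T\). Hence the space of lifts of \(T\lambda\) is empty. It is the cofiltered limit of the spaces of lifts over the finite subposets of~\(Z_\infty\). These spaces are \(\pi\)-finite, because the mapping spaces in \(h_{m+1}\Even\) between objects with finite homotopy groups are \(\pi\)-finite. A cofiltered limit of non-empty \(\pi\)-finite spaces is non-empty. So \(T\lambda\) fails to lift over some finite subposet. Adjoin a least element to it, extend~\(\lambda\) by sending this element to~\(0\), and put \(L\defeq\lambda\oplus\Z\).
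\end{proof}

Infinitely generated groups allow us to lower the degree by one. We use algebraically independent \(p\)-adic integers to make groups rigid, an idea that we take from Corner~\cite{Corner}.

\begin{lemma}
  \label{lem:countable}
  There is a diagram~\(M\) of torsion-free \(\Z_{(p)}\)-modules of finite rank on the same poset~\(Z\) that does not lift to \(h_m\Even\).
\end{lemma}

\begin{proof}
  Write \(L_{xy}\colon L_x\to L_y\) for the structure maps and fix bases. For each \(z\in Z\), choose \(g_z,g_z'\in L_z\otimes\Z_p\) such that all the coordinates of all these vectors are algebraically independent over~\(\Q\). Let~\(M_y\) be the intersection of \(L_y\otimes\Z_p\) with the rational span of~\(L_y\) and the vectors \(L_{zy}g_z\) and \(L_{zy}g_z'\) for \(z\le y\). Then~\(M\) is a subdiagram of \(L\otimes\Z_p\) that is pure and contains~\(L\). So \(M/p=L/p\), and the \(p\)-adic completion of~\(M\) is \(L\otimes\Z_p\).

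  We claim that \(\Hom(M_x,M_y)=\Z_{(p)}\cdot L_{xy}\) for \(x\le y\). A homomorphism~\(\varphi\) extends to the completions, so it is a \(p\)-adic matrix. Since \(\varphi(L_x)\subseteq M_y\), we have \(\varphi=\varphi_0+\sum_tt\varphi_t\) with rational matrices \(\varphi_0,\varphi_t\), where~\(t\) runs through the chosen coordinates. The vector \(\varphi(g_x)\in M_y\) has degree at most one in these coordinates, so \(\sum_tt\varphi_tg_x=0\). This forces \(\varphi_t=0\) unless~\(t\) is a coordinate of~\(g_x\). The same argument for~\(g_x'\) kills the remaining~\(\varphi_t\). Now compare the terms of \(\varphi_0g_x\in M_y\) that involve the coordinates of~\(g_x\). This gives \(\varphi=aL_{xy}\) with \(a\in\Q\). Finally, \(a\in\Z_{(p)}\) because \(L_{xy}\) is non-zero modulo~\(p\).

  So the bimodule \(\Hom(M,M)\) is constant. As~\(Z\) has a least element, we get \(H^{m+2}(Z;\Hom(M,M))=0\). Suppose that~\(M\) lifts to \(h_m\Even\), that is, over the \((m+1)\)-skeleton. The next obstruction lies in this zero group because~\(m\) is even. So~\(M\) lifts over the \((m+2)\)-skeleton. Smash the lift with the Moore spectrum for~\(\Z/p\). Since~\(M\) is torsion-free, this lifts \(M/p=L/p\) over the \((m+2)\)-skeleton, contrary to Lemma~\ref{lem:finite}.
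\end{proof}

The next lemma converts the failure to lift an object into a failure to lift morphisms, one dimension lower.

\begin{lemma}
  \label{lem:descend}
  Let \(r\ge2\), let~\(Z\) be a finite poset with a least element, and let \(M\colon Z\to\Mod_\kk\) be a diagram that does not lift to \(h_r\Even\). Let~\(I\) be the poset of non-empty chains in~\(Z\) with at most \(r+1\) elements. Then one cannot choose lifts \(\hat N\colon I\to\Even\) of all diagrams~\(N\) on~\(I\) with values among \(0\) and the~\(M_z\) in such a way that all morphisms between these diagrams lift.
\end{lemma}

\begin{proof}
  Suppose that there is such a choice. The nerve of~\(I\) is the subdivision of the \(r\)-skeleton of the nerve of~\(Z\), with last vertex map \(\lambda=\max\). So the chosen lift of \(M\lambda\) descends to a lift of~\(M\) over this skeleton. Let~\(o\) be its obstruction cocycle. We show that~\(o\) is a coboundary, which is a contradiction.

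  Let~\(\mathcal S\) be the full subcategory of \(\Mod_\kk\) on the groups~\(M_z\). For \(A\in\mathcal S\), the chosen lift of the constant diagram~\(\underline A\) descends as well. It has an obstruction cocycle~\(e_A\) with constant coefficients \(D(A,A)\), where \(D\defeq\pi_{r-1}\Map_\Even\) is regarded as a bifunctor on \(\Mod_\kk\). Each \(f\colon A\to A'\) lifts to a natural transformation, so \(f\circ e_A=e_{A'}\circ f\). Thus \(e=(e_A)\) is a cocycle on the nerve of~\(Z\) with values in the Abelian group of all families in \(\prod_AD(A,A)\) that satisfy these relations. The nerve is contractible, so~\(e\) is a coboundary.

  Let~\(\rho\) be an \((r+1)\)-simplex with first vertex~\(x\) and last vertex~\(y\), and put \(A=M_y\). Let \(I_\rho\subseteq I\) consist of the proper faces of~\(\rho\). Let~\(A_\rho\) be the diagram that is constant equal to~\(A\) on~\(I_\rho\) and zero elsewhere. There are morphisms
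  \[
  M\lambda\longrightarrow A_\rho\longleftarrow\underline A.
  \]
  On~\(I_\rho\), the first consists of the structure maps~\(M_{zy}\) and the second is the identity. Lift both, restrict to~\(I_\rho\) and invert the second. This gives a natural transformation from the lift of~\(M\) to the lift of~\(\underline A\) over the boundary of~\(\rho\). It induces~\(M_{xy}\) at the first vertex and the identity at the last one. Naturality of obstructions gives
  \[
  o(\rho)=e_{M_y}(\rho)\circ M_{xy}.
  \]
  The right-hand side defines a map of cochain complexes on natural families, and it sends~\(e\) to~\(o\). So~\(o\) is a coboundary.
\end{proof}

\begin{theorem}
  \label{the:sharp}
  For each~\(\kk\), there is a finite \(T_0\)-space with \(d=2p-1\) for which complexes do not classify~\(\Boot_\kk\). There is one with \(d=2p\) for which they do not even classify the objects with finite invariant. In both cases, no choice of liftings of the relevant even modules allows all module homomorphisms to lift.
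\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:descend} to~\(M\) from Lemma~\ref{lem:countable} with \(r=m\), and to \(L/p\) from Lemma~\ref{lem:finite} with \(r=m+1\). The resulting poset has dimension at most~\(r\) because its nerve has. So we may take \(d=r+1\). By Proposition~\ref{pro:bootstrap}, this proves the last assertion for the associated space. If complexes did classify, then the complexes with zero differential would provide such a choice of liftings.
\end{proof}

The same diagrams settle the non-equivariant comparison.

\begin{theorem}
  \label{the:hk}
  Let \(k\ge1\), and let \(H\defeq\kk[u,u^{-1}]\) with \(|u|=2\) and zero differential. Then \(h_k\Mod_K\) and \(h_k\Mod_H\) are equivalent if and only if \(k\le2p-3\). Their full subcategories of compact objects are equivalent if and only if \(k\le2p-2\). In particular,
  \[
  h_2\Mod_\KU\not\simeq h_2\Mod_{\Z[u,u^{-1}]},
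  \]
  whereas the homotopy \(2\)-categories of compact objects are equivalent.
\end{theorem}

\begin{proof}
  Here \(d=1\), and the compact objects are those with finitely generated \(\pi_0\) and~\(\pi_1\). The equivalences come from Corollary~\ref{cor:untwisted}.(2) and Propositions \ref{pro:frame} and~\ref{pro:section}.

  Conversely, let~\(\Phi\) be any equivalence from the \(H\)-side to the \(K\)-side. It preserves compact objects, since these are recognised in the homotopy category. On either side, a compact object is a finite sum of suspensions of the unit and of its quotients by prime powers. So the unit and its suspension are the only compact objects with endomorphism ring~\(\kk\). After composing with~\(\Sigma\) if necessary, \(\Phi(H)\simeq K\) and \(\Phi(\Sigma H)\simeq\Sigma K\). Then~\(\Phi\) preserves \(\pi_0\) and~\(\pi_1\) naturally. Hence \(A\mapsto\Phi(A\otimes_\kk H)\) lifts all diagrams of \(\kk\)-modules to \(h_k\Even\), or all diagrams of finitely generated ones in the compact case. Lemmas \ref{lem:countable} and~\ref{lem:finite} give \(k\le m-1\) and \(k\le m\), respectively.
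\end{proof}

\end{document}
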